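\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title{Exponent equations in graph groups:\\ few variables, group unknowns and full compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lohrey and Zetzsche proved that solvability of exponent equations with SLP-compressed coefficients over a graph group is in {\sf NP}. We strengthen this theorem in two directions. First, the integer solutions of an equation with $n$ powers and $k$ variables are the integer points of $(O(n/k))^k$ affine subspaces, however long the coefficients are, and these subspaces can be computed with polynomial overhead. Hence Lenstra's theorem extends to graph groups, and compressed knapsack is fixed-parameter tractable in the number of items. The exponent is optimal up to a constant factor. Second, exponents of polynomial bit length still suffice in the presence of unknown group elements, inequations, normalized regular constraints and linear constraints. The resulting existential theory is in {\sf PSPACE}. If the whole exponent equation, including its variable powers, is produced by an SLP, then solvability remains in {\sf NP}, and it is in {\sf P} for every fixed number of variables.
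\end{abstract}

\section{Introduction}

Myasnikov, Nikolaev and Ushakov \cite{MNU15} defined the \emph{knapsack problem} of a finitely generated group: does a given equation $g_1^{x_1}\cdots g_n^{x_n}=g$ have a solution in natural numbers? Allowing repeated variables and constants between the powers leads to \emph{exponent equations}
\begin{equation}\label{eq-exp}
v_0u_1^{x_{i_1}}v_1\cdots u_n^{x_{i_n}}v_n=1 .
\end{equation}
We write $n$ for the number of powers, $k$ for the number of distinct variables and $N$ for the input size. Over free abelian groups with binary encoded coefficients this is integer programming. Two basic facts about integer programming are that it belongs to {\sf NP} \cite{GS78} and that it can be solved in polynomial time for fixed $k$ \cite{Len83}.

In a non-commutative group, straight-line programs (SLPs) take the place of binary numbers. Lohrey and Zetzsche \cite{LZ15} extended the first fact to graph groups (right-angled Artin groups): for every graph group, solvability of \eqref{eq-exp} with SLP-compressed $u_i,v_i$ is in {\sf NP}, and the solution set is semilinear. Subsequent work includes the following:
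\begin{itemize}
\item Uncompressed knapsack is {\sf NP}-complete if the graph has an induced path or cycle on four vertices, and is in {\sf LogCFL} otherwise \cite{LZ18}.
\item Uncompressed exponent equations stay in {\sf NP} when the graph is part of the input \cite{LSW}.
\item Semilinearity is preserved by graph products, and for a bounded number of powers the magnitude of the solution set grows only polynomially \cite{FLZ}.
\item Compressed knapsack is {\sf NP}-complete for every infinite hyperbolic group \cite{HLS24}.
\end{itemize}
These {\sf NP} algorithms bound the size of a solution and then guess one. With compressed coefficients the range to be searched is exponential even for fixed $n$, so they give no analogue of Lenstra's theorem. We prove such an analogue, and we extend the {\sf NP} bound to a much more succinct class of equations. Let $G$ be a fixed graph group on $d$ generators.
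\begin{itemize}
\item The solutions of \eqref{eq-exp} in $\Z^k$ are the integer points of at most $(400\,d^2n/k)^k$ affine subspaces. For compressed coefficients these can be listed in time $(400\,d^2n/k)^kN^{O(1)}$ (Theorem~\ref{thm-flats}). Solvability can therefore be decided deterministically in time $(2n)^{O(k)}N^{O(1)}$.
\item Consider Boolean combinations of equations that contain both powers $u^x$ and unknown group elements, together with normalized regular constraints and linear inequalities. Every satisfiable formula of this kind has a solution whose exponents have polynomially many bits (Theorem~\ref{thm-mixed}). Satisfiability is in {\sf PSPACE}.
\item Call an exponent equation \emph{fully compressed} if its entire left-hand side is produced by an SLP. Now $n$ may be exponential, and the solution bound of \cite{LZ15} becomes doubly exponential. We show that solvability is nevertheless in {\sf NP}, and in {\sf P} for fixed $k$ (Theorem~\ref{thm-full}).
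\end{itemize}
The algorithms for exponent equations carry over to virtually special groups (Section~\ref{sec-transfer}). The first result is sharp for every non-abelian graph group: every finite union of rational affine subspaces occurs, $(n/k)^{k/2}$ subspaces may be needed, and the exponential time hypothesis excludes running time $f(k)N^{o(k)}$ (Section~\ref{sec-hard}).

\paragraph{Related work.}
Diekert and Muscholl \cite{DM06} showed that the existential theory of a graph group with normalized regular constraints is in {\sf PSPACE}; see also \cite{DJKT}. As noted in \cite{LZ15}, these constraints do not cover the sets $\{u^x\mid x\in\N\}$. Our second result covers both settings. The bases of the powers have to be constants, since $(a^x)^y$ expresses multiplication. Constraints on the abelianizations of the group unknowns also lead to undecidability \cite{CG}. Words with parametric exponents over free groups go back to Lyndon \cite{Lyn60}. Bier and Bogopolski \cite{BB} describe solution sets by finite unions of cosets in relatively hyperbolic groups, provided that the peripheral subgroups admit such descriptions.

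We build on two known ideas. Lemma~\ref{lem-cross} is a version of Behrstock's inequality \cite{Beh06} (see \cite{BHS17} for cubical groups), and we use it in a ping-pong argument like that of Koberda \cite{Kob12}. What matters here is that its constant does not depend on the elements involved. The proof of Theorem~\ref{thm-mixed} follows the classical bound on the exponent of periodicity of word equations \cite{Bul70,KP96}, where the lengths of periodic factors become the unknowns of a linear system. We do this for traces and for all periods simultaneously. The exponent of periodicity in graph products is studied for a different purpose in \cite{DNT}.

\section{Straight-line programs and exponent equations}

An \emph{SLP} is an acyclic context-free grammar with one production for each nonterminal. Its size $m$ is the total length of the right-hand sides, and it produces a single word, of length at most $2^m$. The following can be computed on SLPs in polynomial time: lengths, factors, projections to subalphabets, powers with binary exponents, and the first occurrence of one compressed word in another \cite{Loh12}.

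The left-hand side $E$ of \eqref{eq-exp} is an \emph{exponent expression}. We assume $1\le k\le n$, and we write $E(x)$ for the value of $E$ at $x\in\Z^k$. A \emph{solution} is an $x\in\Z^k$ with $E(x)=1$. \emph{Solvability} means, as in \cite{LZ15}, that there is a solution in $\N^k$; all results also hold for solvability in $\Z^k$. The equation is \emph{compressed} if the $u_i$ and $v_i$ are given by SLPs. It is \emph{fully compressed} if $E$ is given by an SLP whose terminal symbols are generators, their inverses, and powers $u^{x_i}$, where $u$ is a constant given by an SLP.

A \emph{flat} is a non-empty set $\{x\in\Z^k\mid Mx=b\}$ with an integer matrix $M$ and an integer vector $b$. In polynomial time one can test such a set for emptiness and compute a point and a lattice basis for it.

\section{Traces, graph groups and halfspaces}\label{sec-traces}

Let $(A,I)$ be a finite simple graph and $G=\langle A\mid ab=ba\ ((a,b)\in I)\rangle$. Throughout,
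\[ d=|A|\ge1\qquad\text{and}\qquad c=2d+2 . \]
In statements about running times the graph is fixed.

\paragraph{Traces.}
The elements of $A^{\pm1}$ are \emph{letters}. Two letters are \emph{independent} if the underlying generators are adjacent, and \emph{dependent} otherwise. A \emph{trace} is a word up to swapping neighbouring independent letters. Its positions carry a partial order, called \emph{precedence}, which is generated by the pairs $i<j$ with dependent letters. A subset of a partial order is \emph{convex} if it contains everything between two of its members. The convex sets of positions are exactly the sets of positions of $u$ in factorizations $rus$ of the trace.

Every $g\in G$ is represented by a unique \emph{irreducible} trace, that is, one without a factor $aa^{-1}$. We identify $g$ with this trace, write $|g|$ for its length, and write $|g|_a$ for the number of occurrences of the letter $a$. A product in $G$ is \emph{reduced} if the lengths of the factors add up. For all $g,g'\in G$ there are reduced products
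\begin{equation}\label{eq-tripod}
g=rs,\qquad g'=s^{-1}t,\qquad gg'=rt ,
\end{equation}
see \cite[Lemma~23]{DM06}. Let $\lk(w)$ be the subgroup generated by the letters that are independent of all letters of $w$.

A \emph{period} is a trace $w\neq1$ such that all powers of $w$ are irreducible and the dependence relation on the letters of $w$ is connected. A conjugate $\gamma=fwf^{-1}$ of a period is called \emph{pure}. We put $\|\gamma\|=|w|$, which equals $\lim_m|\gamma^m|/m$. Every $u\in G$ is a reduced product
\begin{equation}\label{eq-pure}
u=fw_1\cdots w_rf^{-1}
\end{equation}
with $r\le d$ pairwise independent periods $w_i$. Here $f$ is the greatest common prefix of $u$ and $u^{-1}$. Irreducible traces and greatest common prefixes can be computed on SLPs in polynomial time \cite{LS07,HLM10}. So the same is true for $|u|$ and for the decomposition \eqref{eq-pure}.

By Servatius' centralizer theorem \cite{Ser89}, the centralizer of a period $w$ is $\langle\hat w\rangle\times\lk(w)$, where $\hat w$ is the shortest period of which $w$ is a positive power. If $e\ne0$ and $1\ne z\in\lk(w)$, then $\hat w^ez$ is not pure. Hence a pure element $\delta$ that commutes with $\gamma=fwf^{-1}$ is of one of two kinds:
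\begin{itemize}
\item $\delta$ is a power of $f\hat wf^{-1}$; we call it \emph{parallel} to $\gamma$;
\item $\delta\in f\,\lk(w)f^{-1}$; we call it \emph{orthogonal} to $\gamma$.
\end{itemize}
The first case holds if and only if $\gamma^{\|\delta\|}=\delta^{\pm\|\gamma\|}$. Thus both cases can be recognized on SLPs in polynomial time.

\begin{lemma}\label{lem-trace}
Consider a trace $rw^ms$, where $w$ is a period.
\begin{enumerate}[(a)]
\item If $j\ge i+d$, then every position of the $i$-th copy of $w$ precedes every position of the $j$-th copy.
\item If a position of $r$ precedes some position of $w^m$, then it precedes all positions of the $j$-th copy for every $j>d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Dependence is reflexive and connected on the letters of $w$, so any two of them are joined by exactly $j-i$ dependence steps. Making one step per copy gives (a). In (b), a chain of dependent positions leaves $r$ at a letter that depends on a letter of $w$. This position precedes a position of the first copy, and (a) applies.
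\end{proof}

\paragraph{Halfspaces.}
For $g\in G$ and a letter $a$, the \emph{halfspace} $H(g,a)$ is the set of elements that are closer to $ga$ than to $g$ in the Cayley graph. Its complement is $H(ga,a^{-1})$, and $G$ acts on halfspaces from the left. Let $\cH(f,g)$ be the set of halfspaces that contain $g$ but not $f$. It is convex with respect to inclusion. The Cayley graph is the $1$-skeleton of a CAT(0) cube complex, and we use the following standard facts; see \cite{Sag95,Cha07,HW08}.
\begin{enumerate}[(H1)]
\item $H(g,a)=H(g',a')$ if and only if $a=a'$ and $g^{-1}g'\in\lk(a)$. We call $a$ the \emph{label} of $H(g,a)$. The stabilizer of $H(g,a)$ is $g\,\lk(a)g^{-1}$.
\item Let $a_1\cdots a_m$ be a word for the irreducible trace $f^{-1}g$. Then $i\mapsto H(fa_1\cdots a_{i-1},a_i)$ is a bijection from the positions of this trace onto $\cH(f,g)$. One position precedes another if and only if its halfspace strictly contains that of the other.
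\item A geodesic passes between a halfspace and its complement at most once.
\end{enumerate}
We identify positions and halfspaces as in (H2).

\section{Axes of pure elements}

For a pure element $\gamma$ let $\cH(\gamma)$ be the set of halfspaces $\h$ with $\gamma\h\subsetneq\h$. The complements of its members form $\cH(\gamma^{-1})$. Whenever $\gamma=fwf^{-1}$ with a period $w$ (the product need not be reduced), we call $\cH(f,\gamma f)$ a \emph{block} of $\gamma$. Reading $w$ between the consecutive points $\gamma^if$ gives a bi-infinite geodesic, an \emph{axis} of $\gamma$.

\begin{lemma}\label{lem-axis}
Let $\gamma=fwf^{-1}$ with a period $w$, and let $K_i=\cH(\gamma^if,\gamma^{i+1}f)$ for $i\in\Z$.
\begin{enumerate}[(a)]
\item $\cH(\gamma)$ is convex and is the disjoint union of the blocks $K_i$. Its members with label $a$ form a chain, on which $\gamma$ acts as the shift by $|w|_a$.
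\item If $\h\in K_i$, $\h'\in K_j$ and $j\ge i+d$, then $\h\supsetneq\h'$. In particular, three of the blocks $K_j$ lie between $\h$ and $\gamma^c\h$.
\item An element fixes every member of $K_0$ if and only if it lies in $f\,\lk(w)f^{-1}$. Such an element commutes with $\gamma$ and fixes every member of $\cH(\gamma)$.
\item If $K_0\subseteq\cH(g,g')$, then there is a reduced product $g^{-1}g'=rws$ in which $K_0$ is the set of positions of $w$. For every such product, $\gamma=(gr)w(gr)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H2), $m$ consecutive blocks are the positions of $w^m$. This shows that the $K_i$ are disjoint subsets of $\cH(\gamma)$ and gives the claim on chains for their union. Together with Lemma~\ref{lem-trace} it gives (b), where the three blocks are $K_{i+d},K_{i+d+1},K_{i+d+2}$.

The union of the $K_i$ consists of the halfspaces that contain $\gamma^if$ for $i\gg0$ but not for $i\ll0$, so it is convex. If $\gamma\h\subsetneq\h$, then the halfspaces $\gamma^{-i}\h$ increase strictly. Only finitely many halfspaces separate two given points, so $f\in\gamma^{-i}\h$ for $i\gg0$ but not for $i\ll0$. Hence $\h$ belongs to the union, which proves (a).

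For (c) we may assume $f=1$. Let $w=a_1\cdots a_m$. An element of $\lk(a_1\cdots a_{i-1})$ commutes with $a_1\cdots a_{i-1}$. By (H1) it fixes $H(a_1\cdots a_{i-1},a_i)$ if and only if it lies in $\lk(a_i)$. Now use induction on $i$.

The product in (d) exists because $K_0$ is convex. The element $z=grf^{-1}$ maps $K_0=\cH(f,fw)$ onto $\cH(gr,grw)=K_0$ and preserves labels and inclusion. So it fixes every member of $K_0$, and (c) gives $\gamma=z\gamma z^{-1}=(gr)w(gr)^{-1}$.
\end{proof}

The next lemma plays the role of the theorem of Fine and Wilf.

\begin{lemma}\label{lem-overlap}
Let $\gamma,\delta$ be pure and $J=\cH(\gamma)\cap\cH(\delta)$. Assume one of the following:
\begin{enumerate}[(i)]
\item $J$ contains three disjoint blocks of $\gamma$ and three disjoint blocks of $\delta$;
\item $J$ contains more than $c\cdot\max\{\|\gamma\|,\|\delta\|\}$ halfspaces with the same label.
\end{enumerate}
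Then $\gamma$ and $\delta$ are positive powers of one pure element.
\end{lemma}

\begin{proof}
The set $J$ is convex. In case (ii) it contains $\h$, $\gamma^c\h$ and $\delta^c\h$ for some $\h$, so (i) holds by Lemma~\ref{lem-axis}(b).

Assume (i). Then the periods $w,w'$ of $\gamma,\delta$ have the same letters. Let $a$ be one of them. The members of $J$ with label $a$ form an interval in both chains of Lemma~\ref{lem-axis}(a), and there are more than $|w|_a+|w'|_a$ of them. So one of them satisfies $\gamma\delta\h=\delta\gamma\h$. By (H1), $z=\gamma^{-1}\delta^{-1}\gamma\delta$ is conjugate to an element of $\lk(a)$. The endomorphism of $G$ that erases $a^{\pm1}$ therefore maps every conjugate of $z$ to a conjugate of $z$.

Compose these endomorphisms for all letters $a$ of $w$. The composition maps $z$ to a conjugate of $z$. It also maps $\gamma$, and hence $z$, to $1$. Thus $z=1$. Since $\delta$ moves the members of $J$, it is not orthogonal to $\gamma$ by Lemma~\ref{lem-axis}(c). So it is parallel to $\gamma$, and the two exponents have the same sign because $J\neq\emptyset$.
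\end{proof}

A \emph{coordinate} for a pure element $\gamma$ is a function
\[ p\colon G\to\Z,\qquad p(g)=\max\{i\mid g\in\gamma^i\h\},\qquad\text{where }\h\in\cH(\gamma). \]
The maximum exists by the argument for Lemma~\ref{lem-axis}(a). We have $|p(g)-p(g')|\le|g^{-1}g'|$, and Lemma~\ref{lem-axis}(c) gives
\begin{equation}\label{eq-coord}
p(\gamma g)=p(g)+1,\qquad p(\delta g)=p(g)\ \text{ if $\delta$ is orthogonal to $\gamma$}.
\end{equation}

Now let $\gamma=fwf^{-1}$ and $\delta=f'w'f'^{-1}$ be pure elements that do not commute, written as in \eqref{eq-pure}, and let $p$ be a coordinate for $\gamma$. By (H3) the sequence $p(\delta^jf')$ is monotone. By Lemma~\ref{lem-overlap} only finitely many $\gamma^i\h$ lie in $\cH(\delta)\cup\cH(\delta^{-1})$. So the limits $p_\pm=\lim_{j\to\pm\infty}p(\delta^jf')$ are integers. We put
\[ S(p,\delta)=\{i\in\Z\mid |i-p_+|\le c\text{ or }|i-p_-|\le c\}. \]
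The numbers $p_+$ and $p_-$ can be far apart, as for $\gamma=a$ and $\delta=a^{1000}b$ in a free group. It is essential that the next lemma does not need the values between them.

\begin{lemma}\label{lem-cross}
Let $\gamma,\delta$ be non-commuting pure elements with coordinates $p,q$. Then every $g\in G$ satisfies $p(g)\in S(p,\delta)$ or $q(g)\in S(q,\gamma)$.
\end{lemma}

\begin{proof}
Let $\h$ and $\kk$ be the halfspaces that define $p$ and $q$. Let $U$ be the interval with end points $p_\pm$, and $V$ the interval with end points $q_\pm$.

\medskip\noindent
\emph{Claim 1. One of $U,V$ has diameter at most $c$.}

Assume not. Then for a suitable sign $\varepsilon$ and some $i$, the set $\cH(\gamma)\cap\cH(\delta^\varepsilon)$ contains $\gamma^i\h$ and $\gamma^{i+c}\h$, and hence three disjoint blocks of $\gamma$. In the same way, passing to complements if $\varepsilon=-1$, we find a sign $\varepsilon'$ such that $\cH(\gamma^{\varepsilon'})\cap\cH(\delta^\varepsilon)$ contains three disjoint blocks of $\delta^\varepsilon$. If $\varepsilon'=1$, then $\gamma$ and $\delta$ commute by Lemma~\ref{lem-overlap}.

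So $\varepsilon'=-1$. Choose a member of the first intersection, and a member of the second with the same label. They are nested, since both lie in $\cH(\delta^\varepsilon)$. But the first contains $\gamma^if$ for $i\gg0$ and not for $i\ll0$, and for the second it is the other way round. This is a contradiction.

\medskip\noindent
\emph{Claim 2. If $p(g)$ has distance more than $c$ from $U$, then $q(g)\in S(q,\gamma)$.}

Assume $p(g)>\max U+c$ and put $i=\max U+1$. Then $g\in\gamma^{i+c}\h$, whereas the axis of $\delta$ lies outside $\gamma^i\h$. Take $g'=\gamma^mf$ with $m$ so large that $g'\in\gamma^{i+c}\h$ and $q(g')=q_+$. Suppose that $|q(g)-q(g')|>c$. Then for some $j$ both $\delta^j\kk$ and $\delta^{j+c}\kk$ separate $g$ from $g'$, and so do all members of some block $K$ of $\delta$.

Let $\kk'\in K$ have label $b$. One edge entering $\kk'$ lies on the axis of $\delta$, and another lies on a geodesic between $g$ and $g'$. By (H3) we get $\kk'=H(g_0,b)=H(g_1,b)$ with $g_0\notin\gamma^i\h$ and $g_1\in\gamma^{i+c}\h$. Thus $\cH(g_0,g_1)$ contains a block of $\gamma$. Lemma~\ref{lem-axis}(d) gives a reduced product $g_0^{-1}g_1=rws$ with $\gamma=(g_0r)w(g_0r)^{-1}$. By (H1), $rws\in\lk(b)$, so $r,w\in\lk(b)$, and $\gamma$ fixes $\kk'$. As this holds for all $\kk'\in K$, Lemma~\ref{lem-axis}(c) shows that $\gamma$ commutes with $\delta$, a contradiction.

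The case $p(g)<\min U-c$ is symmetric, with $i=\min U-c$ and $g'=\gamma^{-m}f$.

\medskip
Claim 2 also holds with $\gamma$ and $\delta$ exchanged. In the remaining case, $p(g)$ is within distance $c$ of $U$ and $q(g)$ is within distance $c$ of $V$. By Claim 1, one of the two values is then within distance $c$ of an end point of its interval.
\end{proof}

The \emph{standard coordinate} of $\gamma=fwf^{-1}$ is defined by $\h=H(f,a)$, where $a$ is the first letter of a chosen word for $w$.

\begin{lemma}\label{lem-compute}
The standard coordinate satisfies $|p(g)|\le|f|+|g|+1$. If $\delta=f'w'f'^{-1}$ does not commute with $\gamma$, then $p_\pm=p(\delta^{\pm M}f')$ for every
\[ M\ge2c\cdot\max\{\|\gamma\|,\|\delta\|\}+|f|+|f'|+d . \]
Given SLPs for $\gamma,\delta,g$, one can compute $p(g)$ and $S(p,\delta)$ in polynomial time.
\end{lemma}

\begin{proof}
The first bound follows from $p(f)=-1$. Membership of $g$ in $\gamma^i\h$ is decided by comparing two lengths, so $p(g)$ is found by binary search.

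Suppose $p(\delta^Mf')\ne p_+$. Then for some $m\ge M$ the block $\cH(\delta^mf',\delta^{m+1}f')$ contains some $\gamma^i\h$ or its complement. This halfspace contains a point $g$ of the axis of $\gamma$. Fix $\kk\in\cH(f',\delta f')$. By Lemma~\ref{lem-axis}(b), the halfspaces $\delta^j\kk$ with $0\le j\le M-d$ contain $g$. None of them contains $f'$, so at most $|f|+|f'|$ of them contain $f$. The others separate $f$ from $g$ and therefore lie in $\cH(\gamma)\cup\cH(\gamma^{-1})$. This contradicts Lemma~\ref{lem-overlap}(ii). For $p_-$ replace $\delta$ by $\delta^{-1}$.
\end{proof}

\section{Exponent equations in graph groups}

\begin{theorem}\label{thm-flats}
The set of solutions of an exponent equation over $G$ with $n$ powers and $k$ variables is a union of at most $(400\,d^2n/k)^k$ flats. For a compressed equation of size $N$, these flats can be computed deterministically in time $(400\,d^2n/k)^kN^{O(1)}$.
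\end{theorem}

\begin{proof}
Decompose every base as in \eqref{eq-pure} and move the constants to the right by conjugation. This brings the left-hand side into the form
\begin{equation}\label{eq-form}
E(x)=\delta_1^{y_1(x)}\cdots\delta_m^{y_m(x)}\,v
\end{equation}
with $m\le dn$, pure elements $\delta_i$ and integer linear forms $y_i$. For such a product we write $g_i(x)=\delta_i^{y_i(x)}\cdots\delta_m^{y_m(x)}v$, so that $g_{m+1}(x)=v$. To \emph{eliminate the $i$-th factor with value $e$} means to remove it, to replace $\delta_j$ by $\delta_i^e\delta_j\delta_i^{-e}$ for all $j>i$, and to replace $v$ by $\delta_i^ev$. If $y_i(x)=e$, this does not change $g_1(x),\dots,g_i(x)$.

\paragraph{The search tree.}
A \emph{configuration} consists of a flat $L$, a product of the form \eqref{eq-form} that agrees with $E$ on $L$, and a stack. A stack entry is a triple $(i,p,S)$, where $1\le i\le m$, $p$ is a standard coordinate of $\delta_i$, and $S\subseteq\Z$ is finite. The indices $i$ increase strictly from bottom to top. The configuration \emph{covers} a solution $x$ if $x\in L$ and $p(g_i(x))\in S$ for every entry. The root has $L=\Z^k$ and the empty stack, so it covers all solutions.

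If $m=0$, the configuration is a leaf, and we output $L$ if $v=1$. If $m>0$ and the stack is empty, the only successor is obtained by pushing $(1,p,\{p(1)\})$. Otherwise let $(i,p,S)$ be the top entry. Let $j>i$ be the least index such that $\delta_j$ is not orthogonal to $\delta_i$, or $j=m+1$ if there is none. We use the first of the following rules that applies.
\begin{enumerate}[(1)]
\item If $y_i$ has a constant value $e$ on $L$, eliminate the $i$-th factor with value $e$ and pop the top entry.
\item If $j\le m$ and $\delta_j$ is parallel to $\delta_i$, write $\delta_i=\rho^\alpha$ and $\delta_j=\rho^\beta$ with $\rho$ pure and $\alpha,\beta$ coprime. Replace the $i$-th factor by $\rho^{\alpha y_i+\beta y_j}$, remove the $j$-th factor, and pop.
\item Put $T=S(p,\delta_j)$ if $j\le m$, and $T=\{p(v)\}$ otherwise. There are two kinds of successors.
\begin{enumerate}[(a)]
\item For every $e\in S-T=\{\sigma-\tau\mid\sigma\in S,\tau\in T\}$: replace $L$ by $\{x\in L\mid y_i(x)=e\}$, eliminate the $i$-th factor with value $e$, and pop. The branch ends if the new set is empty.
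\item If $j\le m$: push $(j,q,S(q,\delta_i))$, where $q$ is a standard coordinate of $\delta_j$.
\end{enumerate}
\end{enumerate}

\paragraph{Correctness.}
In rule (2), $\rho$ commutes with $\delta_{i+1},\dots,\delta_{j-1}$. So no rule changes $g_1(x),\dots,g_i(x)$ for $x$ in the new flat, and no rule changes $\delta_1,\dots,\delta_{i-1}$. In particular the product still agrees with $E$, and every output flat consists of solutions.

Conversely, let a solution $x$ be covered by a configuration with $m>0$. We show that a successor covers $x$. For the empty stack this holds since $g_1(x)=1$, and for rules (1) and (2) it follows from the previous paragraph. In rule (3), equation \eqref{eq-coord} gives
\[ y_i(x)+p(g_j(x))=p(g_i(x))\in S . \]
If $p(g_j(x))\in T$, then $y_i(x)\in S-T$, and a successor of kind (a) covers $x$. Otherwise $j\le m$, and Lemma~\ref{lem-cross} gives $q(g_j(x))\in S(q,\delta_i)$. Then the successor of kind (b) covers $x$. Since the tree is finite, as we show next, $x$ lies in an output flat.

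\paragraph{The number of branches.}
Let $s\le m$ be the height of the stack. Every step decreases $2m-s$ by one, so a branch has at most $2dn$ steps. A step (3a) lowers the dimension of $L$, which is positive before the step. So a branch has at most $k$ such steps. Each of $S$ and $T$ is covered by two intervals of $2c+1$ integers, which gives $|S-T|\le4(4c+1)\le68d$. A branch is determined by the times of its steps (3a) and the choices made there. The number of branches is therefore at most
\[ \sum_{l=0}^k\binom{2dn}{l}(68d)^l\le\Big(\frac{2\mathrm{e}\,dn}{k}\Big)^k(68d)^k\le\Big(\frac{400\,d^2n}{k}\Big)^k . \]

\paragraph{The time per branch.}
Let $\lambda=2^{O(N)}$ bound all $\|\delta_i\|$ at the root. This bound persists. The sum $\sum_i\|\delta_i\|\cdot|y_i|_1$ never increases, where $|y_i|_1$ is the sum of the absolute values of the coefficients. Hence all coefficients are bounded by $dn\lambda$.

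Let $R\ge1$ bound the lengths $|\delta_i|$ and $|v|$, the numbers on the stack, and the values $e$ chosen so far. We claim that one step multiplies $R$ by at most $2^{N^{O(1)}}$. For new stack entries and for the values $e$ in (3a) this follows from Lemma~\ref{lem-compute}. In rule (1), $y_i$ is a rational combination of the at most $k$ forms that define $L$, and Cramer's rule gives $|e|\le k\cdot k!\,(dn\lambda)^kR$. For eliminations we use $|\delta_i^e|\le|\delta_i|+|e|\lambda$. In rule (2) we have $\alpha/\beta=\pm\|\delta_i\|/\|\delta_j\|$ and $\rho=\delta_i^{\alpha'}\delta_j^{\beta'}$, where $\alpha\alpha'+\beta\beta'=1$ and $|\alpha'|,|\beta'|\le\lambda$. This proves the claim.

So all numbers on a branch have polynomially many bits. We keep the $\delta_i$, $v$ and their inverses as nonterminals of one SLP. A step only forms products and powers of these, and thus adds polynomially many productions. Normal forms are computed for tests and coordinates, but are never put back into this SLP. By Section~\ref{sec-traces} and Lemma~\ref{lem-compute}, each branch takes polynomial time.
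\end{proof}

Whether a flat meets $\N^k$ is an integer program with $k$ variables. It can be solved in $k^{O(k)}$ times polynomial time \cite{Len83,Kan87}. We obtain:

\begin{corollary}\label{cor-lenstra}
Solvability of compressed exponent equations over $G$ can be decided deterministically in time $(2n)^{O(k)}N^{O(1)}$. In particular, it is in {\sf P} for every fixed number of variables. Compressed knapsack with $n$ items reduces in time $2^{O(n)}N^{O(1)}$ to a disjunction of $2^{O(n)}$ integer programs with $n$ variables.
\end{corollary}

\section{Changing the lengths of periodic factors}\label{sec-pump}

In this section we construct maps $G\to G$ that shorten or lengthen all long periodic factors of an element at once. Fix integers $\Lambda\ge1$ and $\mu\ge2$, and put
\[ D=c\Lambda,\qquad\theta=(4D+\mu)\Lambda,\qquad\Gamma=\{\gamma\text{ pure}\mid\|\gamma\|=\Lambda\}. \]
By Lemma~\ref{lem-overlap}:
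\begin{equation}\label{eq-share}
\text{for distinct $\gamma,\gamma'\in\Gamma$, the set $\cH(\gamma)\cap\cH(\gamma')$ has at most $D$ members of each label.}
\end{equation}
For $g\in G$ and $\gamma\in\Gamma$ let $\ell_\gamma(g)=|\cH(1,g)\cap\cH(\gamma)|$. A block $K$ of $\gamma$ is \emph{deep} in $g$ if $\gamma^jK\subseteq\cH(1,g)$ for all $|j|\le D$. For any block $K$, the set $\cH(1,g)$ meets at least $\ell_\gamma(g)/\Lambda$ of the blocks $\gamma^jK$. By convexity and Lemma~\ref{lem-axis}(b) it contains at least $\ell_\gamma(g)/\Lambda-2d$ consecutive ones. At least $\ell_\gamma(g)/\Lambda-4D$ consecutive ones are deep.

\begin{lemma}\label{lem-order}
Let $\gamma\ne\gamma'$ in $\Gamma$ both have deep blocks in $g$, and let $Z$ and $Z'$ be the unions of their deep blocks. Then $Z\cap Z'=\emptyset$, and one of the following holds: all of $Z$ precedes all of $Z'$; all of $Z'$ precedes all of $Z$; no member of $Z$ is comparable with a member of $Z'$. In the last case $\gamma$ and $\gamma'$ commute.
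\end{lemma}

\begin{proof}
Suppose that $\h\in Z\cap\cH(\gamma')$, and let $a$ be its label. The sets $\cH(\gamma)$ and $\cH(\gamma')$ meet the chain of $a$-positions of $g$ in intervals. The first contains $\h$ and $D$ positions on either side of it. The second contains $\h$ and has at least $2D+1$ members. So they share more than $D$ members, contrary to \eqref{eq-share}. Thus $Z\cap\cH(\gamma')=\emptyset$, and likewise $Z'\cap\cH(\gamma)=\emptyset$.

Next, let $\kk\notin\cH(\gamma)$ be a position of $g$ that precedes some $\h\in Z$. We show that $\kk$ precedes all members of every deep block $K$ of $\gamma$. The blocks $\gamma^jK$ that are contained in $\cH(1,g)$ are consecutive and form the middle factor of a reduced product $g=rw^ms$. One of them contains $\h$, by Lemma~\ref{lem-axis}(b) and because $\gamma^{\pm D}\h\in\cH(1,g)$. So $\kk$ is a position of $r$, and Lemma~\ref{lem-trace}(b) applies since $D\ge d$. The same holds with the order reversed, and for $\gamma'$. This gives the three alternatives.

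In the last case, the union of a deep block of $\gamma$ and one of $\gamma'$ is convex. It yields a reduced product $g=rww's$ with independent $w$ and $w'$. By Lemma~\ref{lem-axis}(d), $\gamma=rwr^{-1}$ and $\gamma'=rw'r^{-1}$, so they commute.
\end{proof}

A \emph{marking} of $g$ is a reduced product $g=g_0w_1g_1\cdots w_rg_r$ in which the positions of each $w_i$ form a deep block of some $\gamma_i\in\Gamma$. The $\gamma_i$ need not be distinct. For integers $e_i$, Lemma~\ref{lem-axis}(d) gives
\begin{equation}\label{eq-pump}
g_0w_1^{1+e_1}g_1\cdots w_r^{1+e_r}g_r=\gamma_1^{e_1}\cdots\gamma_r^{e_r}\,g .
\end{equation}
If two of the $\gamma_i$ do not commute, then by Lemma~\ref{lem-order} all occurrences of one come before all occurrences of the other, in an order that depends only on $g$. So we may collect equal $\gamma_i$, and any two resulting orders differ only by swaps of commuting elements. It follows that the element \eqref{eq-pump} depends only on $g$ and on the function $\gamma\mapsto\sum_{\gamma_i=\gamma}e_i$.

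For each $\gamma$ with $\ell_\gamma(g)>\theta$, choose a non-empty sequence of consecutive deep blocks. Then some marking contains all chosen blocks, with those of the same $\gamma$ next to each other. Indeed, the unions of the chosen sequences are disjoint convex sets, and by Lemma~\ref{lem-order} any two of them are entirely ordered or entirely incomparable. Contracting each of them to a point therefore creates no cycle in the precedence relation, and a linear extension gives the marking.

Let $\varphi\colon\N\to\Z$ satisfy $\varphi(\ell)=0$ for $\ell\le\theta$. We define $\Psi(g)=\Psi_\varphi(g)$ as the element \eqref{eq-pump}, for any marking and any exponents with
\[ \sum_{\gamma_i=\gamma}e_i=\varphi(\ell_\gamma(g))\qquad\text{for all }\gamma\in\Gamma . \]

\begin{lemma}\label{lem-psi}
\begin{enumerate}[(a)]
\item $\Psi(g^{-1})=\Psi(g)^{-1}$, and $\Psi(g)=g$ if $|g|\le\theta$.
\item If $w$ is a period, $|w|$ divides $\Lambda$ and $x\in\N$, then $\Psi(w^x)=w^{x+\varphi(x|w|)\Lambda/|w|}$.
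\item For every reduced product $g=g'g''$ there is a set of at most $4d$ pairs $(\ell',\ell'')\in\N^2$, independent of $\varphi$, with the following property. If $\varphi(\ell'+\ell'')=\varphi(\ell')+\varphi(\ell'')$ for these pairs, then $\Psi(g)=\Psi(g')\Psi(g'')$.
\item Assume that $\ell+\Lambda\varphi(\ell)>\theta$ for all $\ell>\theta$. Then for every $g$ there are reduced products
\[ g=g_0w_1^{m_1}g_1\cdots w_r^{m_r}g_r,\qquad\Psi(g)=g_0w_1^{m_1'}g_1\cdots w_r^{m_r'}g_r \]
such that $m_i,m_i'\ge\mu$ and each $m_i'-m_i$ is a value of $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inverse of a marking of $g$ is a marking of $g^{-1}$. Here $\gamma$ turns into $\tilde\gamma=g^{-1}\gamma^{-1}g$, and $\ell_{\tilde\gamma}(g^{-1})=\ell_\gamma(g)$. The second claim follows from $\ell_\gamma(g)\le|g|$.

(b) All positions of $w^x$ lie in $\cH(\gamma)$ for $\gamma=w^{\Lambda/|w|}$. By \eqref{eq-share}, no other element of $\Gamma$ has a deep block in $w^x$. Hence $\Psi(w^x)=\gamma^{\varphi(x|w|)}w^x$.

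(c) For $\gamma\in\Gamma$ let $\ell'=\ell_\gamma(g')$ and $\ell''=\ell_{g'^{-1}\gamma g'}(g'')$. Then $\ell_\gamma(g)=\ell'+\ell''$. The concatenation of markings of $g'$ and $g''$ is a marking of $g$. So $\Psi(g')\Psi(g'')$ is the element \eqref{eq-pump} for the exponent sums $\varphi(\ell')+\varphi(\ell'')$, and it suffices that these equal $\varphi(\ell'+\ell'')$ for all $\gamma$. This is automatic unless $\ell',\ell''>0$ and $\ell'+\ell''>\theta$.

We count the exceptions. Suppose $\ell'>0$ and $\ell''>\theta/2$. Then $g''$ contains more than $\theta/(2\Lambda)-2d\ge D$ disjoint blocks of $\gamma$. Let $a$ be the label of a position of $g'$ that lies in $\cH(\gamma)$. By convexity, $\cH(\gamma)$ contains the first $D+1$ positions of $g''$ with label $a$. By \eqref{eq-share}, $a$ determines $\gamma$. So there are at most $2d$ such $\gamma$. Symmetrically, there are at most $2d$ with $\ell''>0$ and $\ell'>\theta/2$.

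(d) For each $\gamma$ with $\ell=\ell_\gamma(g)>\theta$ mark $m\ge\ell/\Lambda-4D$ consecutive deep blocks. Both $m$ and $m'=m+\varphi(\ell)$ exceed $\theta/\Lambda-4D=\mu$. It remains to see that the second product is reduced. A word represents an irreducible trace if and only if, for every letter $a$, its projection to the letters dependent on $a$ has no factor $aa^{-1}$. Replacing exponents $m_i\ge2$ by exponents $m_i'\ge2$ does not change the set of factors of length two of any projection.
\end{proof}

\section{Exponent equations with group unknowns}

We now use \emph{group variables} $X_1,X_2,\dots$, which range over $G$, as well as integer variables $x_1,\dots,x_k$. A \emph{term} is a product of letters, of symbols $X_j^{\pm1}$, and of powers $u^{x_i}$, where $u\in G$ is given by an SLP. A \emph{mixed formula} is a Boolean combination of atoms of three kinds:
\begin{itemize}
\item equations $t=1$, where $t$ is a term;
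\item linear inequalities in $x_1,\dots,x_k$ with binary encoded integer coefficients;
\item \emph{normalized regular constraints}, which say that a given nondeterministic finite automaton accepts the words representing the irreducible trace $X_j$. We require that the transition matrices of independent letters commute (the $I$-diamond property), so the choice of the word does not matter.
\end{itemize}
Compressed constants need no separate treatment, because an SLP is a system of equations with one group variable for each nonterminal.

\begin{theorem}\label{thm-mixed}
There is a polynomial $P$, independent of the graph, such that every satisfiable mixed formula of size $N$ has a satisfying assignment with $|x_i|\le2^{P(N+d)}$ for all $i$. Moreover, the set of all $x\in\Z^k$ that extend to a satisfying assignment is semilinear.
\end{theorem}

\begin{proof}
Decompose every base $u$ as in \eqref{eq-pure}, and replace $u^{x_i}$ by $fw_1^{x_i}\cdots w_r^{x_i}f^{-1}$. All $f$ and $w_j$ have length at most $2^N$. Let $\Lambda$ be the product of the lengths of all periods obtained in this way, and let $\mu=2^{N^2}$. We use Section~\ref{sec-pump} with these parameters. The numbers $\Lambda$ and $\theta$ have bit length polynomial in $N+d$, and $\theta\ge2^N$.

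Fix a satisfying assignment, with integer part $x$. The value of a term is a product $z_1\cdots z_m$ whose factors are letters, constants $f^{\pm1}$, values of symbols $X_j^{\pm1}$, or powers $w^{x_i}$ of periods. Apply \eqref{eq-tripod} to each multiplication $(z_1\cdots z_{j-1})\cdot z_j$, and apply Lemma~\ref{lem-psi}(c) to the three reduced products. Altogether we obtain a set $\Pi$ of $O(d^2N)$ pairs. If $\varphi$ is additive on these pairs, then by Lemma~\ref{lem-psi}(a) and (c),
\begin{equation}\label{eq-hom}
\Psi(z_1\cdots z_m)=\Psi(z_1)\cdots\Psi(z_m)\qquad\text{for every term of the formula.}
\end{equation}

Let $\mathcal L$ consist of the numbers $\ell',\ell'',\ell'+\ell''$ for $(\ell',\ell'')\in\Pi$ and the numbers $|x_i|\cdot|w|$ for the powers $w^{x_i}$. Choose signs $\varepsilon_i=\pm1$ with $\varepsilon_ix_i=|x_i|$. Consider the following system in integer unknowns $F_\ell$ $(\ell\in\mathcal L)$ and $x_1',\dots,x_k'$:
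\begin{enumerate}[(i)]
\item $F_\ell=\ell$ if $\ell\le\theta$;
\item $F_\ell>\theta$ and $F_\ell\equiv\ell\pmod{\Lambda\cdot N!}$ if $\ell>\theta$;
\item $F_{\ell'+\ell''}=F_{\ell'}+F_{\ell''}$ for $(\ell',\ell'')\in\Pi$;
\item $F_{|x_i|\cdot|w|}=\varepsilon_i|w|\,x_i'$ for every power $w^{x_i}$;
\item every inequality of the formula has the same truth value at $x'$ as at $x$.
\end{enumerate}
The system has the solution $F_\ell=\ell$, $x'=x$.

We claim that for every solution of the system, $x'$ extends to a satisfying assignment. Put $\varphi(\ell)=(F_\ell-\ell)/\Lambda$ for $\ell\in\mathcal L$ and $\varphi(\ell)=0$ otherwise, and apply $\Psi=\Psi_\varphi$ to the value of each group variable. By Lemma~\ref{lem-psi}(a), $\Psi$ fixes the letters and the constants $f^{\pm1}$. By (iv) and Lemma~\ref{lem-psi}(a) and (b), $\Psi(w^{x_i})=w^{x_i'}$. By (iii) and \eqref{eq-hom}, a term with old value $g$ therefore has the new value $\Psi(g)$.

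By (ii), Lemma~\ref{lem-psi}(d) applies, and all values of $\varphi$ are divisible by $N!$. In particular, $\Psi(g)=1$ if and only if $g=1$. So equations keep their truth values. The powers of a Boolean matrix of dimension at most $N$ are periodic from the exponent $2^{N^2}=\mu$ on, with a period that divides $N!$. Thus $w_i^{m_i}$ and $w_i^{m_i'}$ in Lemma~\ref{lem-psi}(d) have the same transition matrix in every automaton of the formula. So the regular constraints keep their truth values too. Together with (v) this proves the claim.

In (ii) we may replace $\ell$ on the right-hand side by its residue and express the congruence with one more unknown. The system then consists of polynomially many linear equations and inequalities whose coefficients have polynomial bit length. These bounds do not depend on the assignment we started from. A solvable system of this kind has an integer solution of polynomial bit length \cite{GS78}, which proves the first statement.

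Up to renaming the $F_\ell$, only finitely many systems can arise. The set in the second statement is the union of the projections of their solution sets to $x'$, and is therefore semilinear.
\end{proof}

\begin{corollary}\label{cor-mixed}
Satisfiability of mixed formulas over $G$ reduces in nondeterministic polynomial time to satisfiability of formulas without powers and integer variables. The reduction introduces no new regular constraints. In particular, the problem is in {\sf PSPACE}.
\end{corollary}

\begin{proof}
Guess $x$ in binary within the bound of Theorem~\ref{thm-mixed} and evaluate the inequalities. Each power $u^{x_i}$ now has an SLP of polynomial size, which we express by equations in new group variables. The resulting formula belongs to the existential theory of $G$ with normalized regular constraints. For a fixed graph this theory is in {\sf PSPACE} \cite{DM06}.
\end{proof}

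Thus mixed formulas without regular constraints can be decided in {\sf NP} if and only if the plain existential theory of $G$ is in {\sf NP}. We do not prove the latter statement; compare the conjecture in \cite{DJKT}.

\section{Fully compressed exponent equations}

For a fully compressed equation, the product \eqref{eq-form} can have exponentially many factors, so the search tree of Theorem~\ref{thm-flats} is too large. Instead we evaluate the equation at one large point and read the relevant hyperplanes off the periodic factors of the value. These factors have only few different lengths.

\begin{lemma}\label{lem-spectrum}
From SLPs for a period $w$ and an element $g$, one can compute in polynomial time a finite set $\Delta(w,g)\subseteq\Z$ that contains $p(g)-p(1)$ for every coordinate $p$ of every conjugate of $w$.
\end{lemma}

\begin{proof}
Let $p$ be a coordinate of a conjugate $\gamma$ of $w$, defined by $\h$, and let $e=p(g)-p(1)$. Negative values are handled by passing to $w^{-1}$ and to complements. We put $0,\dots,3c$ into the set, so we may assume $e>3c$. Then $e$ is the number of positions of $g$ of the form $\gamma^i\h$.

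Compute an SLP in Chomsky normal form for the irreducible trace $g$. Descend from the start symbol as long as one child contains all these $e$ positions. We reach a production $X\to YZ$ with such positions on both sides. After conjugating $\gamma$ we may assume that $X$ produces $g$. Let $g=g'g''$ be the corresponding reduced product, and let $a$ be the label of $\h$. We treat the case that at least $e/2$ of the positions lie in $g''$. The other case is the same after taking inverses.

We show that $\gamma$ can be computed from $X$ and $a$. By convexity, the first $(3d+1)|w|_a+1$ positions of $g''$ with label $a$ lie in $\cH(\gamma)$. Call the first one $\kk$, and number the blocks of Lemma~\ref{lem-axis} so that $\kk\in K_0$. Then $\gamma^i\kk$ is the $(i|w|_a+1)$-th $a$-position of $g''$ for $0\le i\le3d+1$. By Lemma~\ref{lem-axis}(b), the blocks $K_d,\dots,K_{2d+1}$ form the middle factor of a reduced product $g''=rw^{d+2}s$. We may choose it so that every position of $r$ precedes a position of the middle factor.

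Let $Q_i$ be the prefix of $g''$ that consists of $\gamma^i\kk$ and all positions of $g''$ preceding it. Lemma~\ref{lem-trace} gives $Q_{2d}=rt$ and $Q_{2d+1}=rwt$ with the same prefix $t$ of $w^{d+1}$. By Lemma~\ref{lem-axis}(d),
\[ \gamma=(g'r)w(g'r)^{-1}=g'\,Q_{2d+1}Q_{2d}^{-1}\,g'^{-1}. \]
To obtain $Q_i$, cut the word produced by $Z$ after the relevant $a$ and keep this letter. Then read from right to left, keeping a letter if and only if it depends on a letter kept before. The set of kept letters changes at most $2d$ times, and the places where it changes can be found on the SLP. So $Q_i$ is a product of $O(d)$ projections of factors, and we get an SLP for $\gamma$ in polynomial time.

By Lemma~\ref{lem-axis}(b), two coordinates of $\gamma$ differ by a constant up to an error of at most $d$. Hence $e$ is within $2d$ of $p'(g)-p'(1)$, where $p'$ is the standard coordinate. The algorithm carries out this computation for all nonterminals $X$, all letters $a$ and both sides. It skips the cases in which the result is undefined or not pure, and collects all numbers found.
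\end{proof}

In the next lemma we allow integer affine functions of $x$, with binary encoded coefficients, as exponents.

\begin{lemma}\label{lem-cover}
Given a fully compressed equation $E=1$, one can in polynomial time either determine that every $x\in\Z^k$ is a solution, or compute a list of affine hyperplanes whose union contains all solutions.
\end{lemma}

\begin{proof}
Decompose the bases as in \eqref{eq-pure}, and write each resulting period $w$ as $\hat w^e$. This can be done in polynomial time as follows. A trace is an $e$-th power if and only if its projections to all sets $\{a,b\}$ of dependent letters are $e$-th powers \cite[Proposition~1.7]{Dub86}. The primitive root of a compressed word $z$ is given by the second occurrence of $z$ in $zz$. So $e$ is a greatest common divisor of computable numbers, and $\hat w$ consists of the first $|w|_a/e$ occurrences of each letter $a$ in $w$. Let $W$ be the set of all periods $\hat w$.

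\paragraph{The expanded equation.}
The objects in this paragraph and the next are used only in the analysis. Expand the SLP, split off the constant parts of the exponents, and move all constants to the right. This gives the form \eqref{eq-form} with linear forms $y_i$ and with each $\delta_i$ conjugate to an element of $W$. Parallel $\delta_i$ are now equal or inverse to each other. As long as possible, remove a factor with $y_i=0$, or merge two parallel factors that are separated only by factors orthogonal to them. All lengths $|\delta_i|,|v|$ and all coefficients are bounded by $2^{O(N)}$. If no factor remains, then $E$ is constant.

Otherwise put $i_1=1$, and let $i_{s+1}$ be the least $j>i_s$ such that $\delta_j$ is not orthogonal to $\delta_{i_s}$. The sequence ends with some $i_r$. Write $\gamma_s=\delta_{i_s}$ and $z_s=y_{i_s}$, and let $p_s$ be a standard coordinate of $\gamma_s$. Consecutive $\gamma_s$ do not commute. Put
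\[ S_1=\{p_1(1)\},\quad S_s=S(p_s,\gamma_{s-1})\ \ (s>1),\qquad T_r=\{p_r(v)\},\quad T_s=S(p_s,\gamma_{s+1})\ \ (s<r). \]
We can compute numbers $M,B=2^{O(N)}$ from $N$ alone with the following properties. The number $M$ satisfies the condition of Lemma~\ref{lem-compute} for all pairs of the $\gamma_s$. All coefficients of the $z_s$ and all elements of the sets $S_s-T_s$ have absolute value less than $B/2$.

\paragraph{Ping-pong.}
Call $x$ \emph{regular} if $z_s(x)\notin S_s-T_s$ for all $s$. Write $E(x)=a_sb_s$ with $b_s=g_{i_s}(x)$. We claim that for regular $x$,
\begin{equation}\label{eq-pingpong}
p_s(a_s^{-1})\in S_s\qquad\text{and}\qquad p_s(b_s)\in z_s(x)+T_s\qquad(1\le s\le r).
\end{equation}
The first statement is true for $s=1$. If it holds for $s<r$, then $p_s(a_{s+1}^{-1})=p_s(a_s^{-1})-z_s(x)\notin T_s$ by \eqref{eq-coord} and regularity. Lemma~\ref{lem-cross} then gives the statement for $s+1$. The second statement is true for $s=r$ by \eqref{eq-coord}. If it holds for $s>1$, then $p_s(b_s)\notin S_s$ by regularity. Lemma~\ref{lem-cross} gives $p_{s-1}(b_s)\in T_{s-1}$, and \eqref{eq-coord} gives the statement for $s-1$.

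For $s=1$ we obtain $p_1(E(x))\ne p_1(1)$. Hence a regular point is never a solution.

\paragraph{The algorithm.}
Let $x^*=(B,B^2,\dots,B^k)$. Each $z_s(x^*)$ is a non-zero multiple of $B$, so $x^*$ is regular. Therefore, if $E(x^*)=1$, no factor has remained and every point is a solution. Assume $E(x^*)\ne1$, and let $x$ be a solution. Then $E$ is not constant, and $\sigma'=z_s(x)$ lies in $S_s-T_s$ for some $s$.

The function $g\mapsto p_s(a_s^{-1}g)$, with $a_s$ taken at $x^*$, is a coordinate of $a_s\gamma_sa_s^{-1}$. So by \eqref{eq-pingpong}, one of the sets $\Delta(w,E(x^*))$ with $w\in W$ contains a number $z_s(x^*)-\sigma$ with $\sigma\in S_s-T_s$. Write this number in base $B$ with digits of absolute value less than $B/2$. The digits are $-\sigma$ and the coefficients of $z_s$. Thus Lemma~\ref{lem-spectrum} gives polynomially many candidates for the pair $(z_s,\sigma)$.

The number $\sigma'-\sigma$ is the sum of an element of $S_s-S_s$ and an element of $T_s-T_s$. Each of these is within $2c$ of $0$ or of $\pm(p_+-p_-)$, where $p=p_s$ and the limits are taken along the axis of a neighbour $\delta=\gamma_{s\pm1}$. Write $\delta=fw'f^{-1}$ with $w'\in W$ and $|f|=2^{O(N)}$. This axis may differ from the one that defines $p_\pm$, but both cross the same halfspaces by Lemma~\ref{lem-axis}(a). So they give the same difference $p_+-p_-$. The proof of Lemma~\ref{lem-compute} applies to any axis. Enlarging $M=2^{O(N)}$ if necessary, we get
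\[ p_+-p_-=p(fw'^{M})-p(fw'^{-M})\in\Delta(w,w'^{2M}). \]
This leaves polynomially many candidates for $\sigma'-\sigma$. We output the hyperplane $z_s(x)=\sigma'$ for every combination of candidates with a non-zero linear form.
\end{proof}

\begin{theorem}\label{thm-full}
Solvability of fully compressed exponent equations over $G$ is in {\sf NP}. For every fixed number of variables, the solution set can be computed as a union of flats in deterministic polynomial time, and solvability is in {\sf P}.
\end{theorem}

\begin{proof}
Introduce a group variable for each nonterminal and an equation for each production. Add the equation saying that the start symbol equals $1$, and the inequalities $x_i\ge0$. This is a mixed formula of polynomial size. By Theorem~\ref{thm-mixed} we can guess a solution $x$ in binary. Then $E(x)$ has an SLP of polynomial size, and we test $E(x)=1$ in polynomial time \cite{LS07}.

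For fixed $k$ we use induction on $k$, with affine exponents. For $k=0$ we only have to test $E=1$. For $k>0$ we apply Lemma~\ref{lem-cover}. For each hyperplane that has integer points, we parametrize these points by $\Z^{k-1}$ and substitute the parametrization into the exponents. This gives polynomially many equations of polynomial size with $k-1$ variables, and their flats correspond to flats in $\Z^k$. Finally, Lenstra's algorithm \cite{Len83} decides whether one of the flats meets $\N^k$.
\end{proof}

\section{Transfer results}\label{sec-transfer}

As in \cite{LZ15}, we call a finitely generated group \emph{virtually special} if it has a subgroup of finite index that embeds into a graph group. Examples are Coxeter groups, one-relator groups with torsion and fundamental groups of hyperbolic $3$-manifolds; see the references in \cite{LZ15}.

\begin{theorem}
Over every virtually special group, solvability of compressed exponent equations can be decided in time $(2n)^{O(k)}N^{O(1)}$. Solvability of fully compressed exponent equations is in {\sf NP}, and in {\sf P} for fixed $k$.
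\end{theorem}

\begin{proof}
We use the usual coset rewriting, as in \cite{LZ15} and \cite[Theorem~4.4]{Loh14}. Let $G_0$ be a normal subgroup of finite index $e$ that embeds into a graph group $G$. For each $r\in\{0,\dots,e-1\}^k$ substitute $x=r+ex'$, so that $u^{x_i}$ becomes $u^{r_i}(u^e)^{x_i'}$. Since $u^e\in G_0$, the coset of the value of each symbol of the SLP is now independent of $x'$. We discard $r$ if the value of the start symbol is not in $G_0$.

For every symbol $X$ and every coset representative $t$, introduce a symbol for $tXt'^{-1}\in G_0$, where $t'$ represents the coset of $tX$. The productions translate directly. A letter becomes a fixed word over the generators of $G$. A power $(u^e)^{x_i'}$ becomes $(tu^et^{-1})^{x_i'}$, and its base is rewritten in the same way. We obtain at most $e^k$ equations over $G$ of polynomial size, with the same numbers of powers and variables. Now apply Corollary~\ref{cor-lenstra} and Theorem~\ref{thm-full}. For the {\sf NP} bound, guess $r$.
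\end{proof}

\section{Hardness results}\label{sec-hard}

Compressed knapsack is {\sf NP}-hard already over $\Z$ (see \cite{LZ15}), so the {\sf NP} bound in Theorem~\ref{thm-full} is tight. We now show that Theorem~\ref{thm-flats} and Corollary~\ref{cor-lenstra} are essentially optimal, even without compression.

\begin{theorem}
Let $G$ be a non-abelian graph group.
\begin{enumerate}[(a)]
\item A subset of $\Z^k$ is the solution set of an exponent equation over $G$ if and only if it is a finite union of flats.
\item If $n/k$ is a power of $4$, there is an equation with $n$ powers and $k$ variables whose solution set is not a union of fewer than $(n/k)^{k/2}$ flats.
\item Solvability of uncompressed exponent equations over $G$, in $\N^k$ or in $\Z^k$, is {\sf W[1]}-hard for the parameter $k$. Under the exponential time hypothesis it cannot be decided in time $f(k)N^{o(k)}$ for a computable function $f$, nor in time $2^{o(n)}N^{O(1)}$.
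\end{enumerate}
\end{theorem}

\begin{proof}
Two non-adjacent generators $a,b$ generate a free group, in which the elements $b^iab^{-i}$ are free generators of a subgroup. So we may work in a free group with as many generators as we need, at polynomial cost. Let $E_1,\dots,E_r$ be exponent expressions, and let $t$ be a generator that does not occur in them. By the normal form theorem for free products,
\begin{align*}
\textstyle\prod_{i=1}^rt^iE_it^{-i}=1\quad&\Longleftrightarrow\quad E_1=1\wedge\dots\wedge E_r=1,\\
E_1\,(tE_2t^{-1})\,E_1^{-1}\,(tE_2^{-1}t^{-1})=1\quad&\Longleftrightarrow\quad E_1=1\vee E_2=1 .
\end{align*}
A balanced disjunction of $m=2^j$ expressions contains $m$ copies of each of them or its inverse, and has polynomial length. The linear equation $\sum_i\alpha_ix_i=\beta$ is expressed by $\big(\prod_i(t^{\alpha_i})^{x_i}\big)t^{-\beta}=1$. Together with Theorem~\ref{thm-flats}, this proves (a).

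For (b) let $n=km^2$. The condition $\bigwedge_{i=1}^k\bigvee_{j=1}^mx_i=j$ is expressed with $km^2$ powers. It has exactly $m^k$ solutions, and a finite flat is a single point.

For (c), a simple graph with vertex set $\{1,\dots,m\}$ and symmetric edge relation $R$ has a clique of size $k$ if and only if
\[ \bigwedge_{i<j}\ \bigvee_{(\alpha,\beta)\in R}(x_i=\alpha\wedge x_j=\beta) \]
is satisfiable. This gives an equation of polynomial size with $k$ variables. The clique problem is {\sf W[1]}-hard, and under the exponential time hypothesis it cannot be solved in time $f(k)m^{o(k)}$ \cite{CHKX06}. Similarly, a 3-CNF formula with $m$ clauses gives an equation with $O(m)$ powers, if we read its literals as $x_i=1$ and $x_i=0$. Under the same hypothesis, satisfiability of such formulas cannot be decided in time $2^{o(m)}$ \cite{IPZ01}.
\end{proof}

\end{document}
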